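\documentclass[11pt, oneside]{amsart}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Mm}{\mathcal M}
\newcommand{\pd}{\partial}
\newcommand{\X}{\times}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Heisenberg nilmanifolds and homotopy 4--spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cappell and Shaneson obtained homotopy 4--spheres by surgery on sections of 3--torus bundles over the circle. A second infinite family results when the 3--torus is replaced by a Heisenberg nilmanifold, that is, a nontrivial circle bundle over the torus. We prove that every member of this family is diffeomorphic to the standard 4--sphere. It follows that every 2--knot group whose commutator subgroup is a lattice in the Heisenberg group is the group of a smooth fibered 2--knot in $S^4$.

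The argument adapts the method of Meier and Zupan, who standardized homotopy 4--spheres by cutting along a Seifert fibered space over a pillowcase. We show that surgery on a fiber-reversing circle in a circle bundle trades that circle for two projective planes. This also standardizes an infinite family of homotopy 4--spheres for each strongly negative amphichiral knot.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{homotopy 4--sphere} is a closed smooth 4--manifold with the homotopy type of $S^4$. By Freedman's theorem~\cite{Fre}, it is homeomorphic to $S^4$, and the Smooth 4--Dimensional Poincar\'e Conjecture predicts that it is diffeomorphic to $S^4$ as well. Counterexamples have very recently been announced (see~\cite{Ver} for an account). Whatever the fate of the conjecture, the homotopy 4--spheres that arise in the study of fibered 2--knots have to be identified family by family. The best known are those of Cappell and Shaneson~\cite{CS}, whose knots have the 3--torus as closed fiber. In this paper, we identify those that come from the remaining 3--dimensional nilmanifolds.

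For $q\geq 1$, let $H_q$ be the orientable circle bundle over $T^2$ with Euler number $q$. It is the quotient of the Heisenberg group by the lattice
\[ \Gamma_q=\langle x,y,z \mid [x,y]=z^q,\ [x,z]=[y,z]=1\rangle .\]

\begin{theorem}\label{thm:main}
Suppose that a homotopy 4--sphere $\Sigma$ contains a fibered 2--knot with closed fiber $H_q$, for some $q\geq 1$. Then $\Sigma$ is diffeomorphic to $S^4$.
\end{theorem}

These knots and their groups appear in Hillman's classification of 2--knots with solvable groups~\cite[Chapters 16--18]{Hil}. The monodromy induces a matrix $A\in GL_2(\Z)$, and there are two regimes (Lemma~\ref{lem:list}). If $\det A=1$, then $q=1$, and the knot is a roll spin of the trefoil or figure-eight knot, up to a Gluck twist. These few examples are standard by work of Naylor and Schwartz~\cite{NS}; the trefoil cases go back to Zeeman~\cite{Zee} and Gordon~\cite{Gor}. If $\det A=-1$, then $q$ can be any odd number and $A$ is Anosov. This infinite family is the new content of Theorem~\ref{thm:main}. As far as we know, none of its members had been recognized as $S^4$.

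For comparison, large families of Cappell--Shaneson spheres have been shown to be standard by Akbulut~\cite{Akb}, Gompf~\cite{Gom}, Kim and Yamada~\cite{KY}, and Iwaki~\cite{Iwa}. Prism manifold fibers have been treated for particular values of a parameter, most recently by Jab{\l}onowski~\cite{Jab}. Cha and Kim~\cite{CK} have standardized Calegari's spheres arising from fibered knots. Theorem~\ref{thm:main} has no restriction on the Euler number, the monodromy, or the framing. It does not address the 3--torus, or the Nil manifolds that are only finitely covered by some $H_q$.

One consequence is a smooth realization theorem.

\begin{corollary}\label{cor:groups}
Let $\pi$ be the group of a locally flat 2--knot, and suppose that the commutator subgroup of $\pi$ is isomorphic to $\Gamma_q$ for some $q\geq 1$. Then $\pi$ is the group of a smooth fibered 2--knot in the standard $S^4$.
\end{corollary}

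When $\det A=-1$, the mapping torus of the monodromy is a circle bundle over a non-orientable 3--manifold, and we deduce Theorem~\ref{thm:main} from a general statement about such bundles. A tubular neighborhood $\nu(c)$ of an orientation-reversing knot $c$ is bounded by a Klein bottle. Up to isotopy, this Klein bottle contains a unique essential separating curve, which we denote by $\delta$.

\begin{theorem}\label{thm:bundle}
Let $M$ be a closed orientable 4--manifold that is a circle bundle over a 3--manifold $B$, and let $\gamma\subset M$ be a circle that projects diffeomorphically onto an orientation-reversing knot $c\subset B$. Suppose that $\pi_1(B\setminus\nu(c))/\ncl{\delta}$ has order two. If a surgery on $\gamma$ is simply-connected, then it is diffeomorphic to $S^4$.
\end{theorem}

A knot $K\subset S^3$ is \emph{strongly negative amphichiral} if it is preserved by an orientation-reversing involution $\rho$ of $S^3$ with exactly two fixed points, both on $K$. The involution induces a free involution on the 0--surgery of $K$. Let $B_K$ be the quotient, and let $c\subset B_K$ be the image of the surgery dual. We will see that the circle bundles $M_{K,q}\to B_K$ with orientable total space are indexed by an Euler number $q$. The new spheres of Theorem~\ref{thm:main} correspond to the figure-eight knot.

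\begin{theorem}\label{thm:amph}
Let $K$ be a strongly negative amphichiral knot, and let $q$ be odd. Then surgery on any lift of $c$ to $M_{K,q}$, with either framing, yields $S^4$.
\end{theorem}

Our starting point is the proof by Meier and Zupan~\cite{MZ} that certain homotopy 4--spheres built on the knots $T_{r,s}\#T_{-r,s}$ are standard. They cut along a Seifert fibered space whose base is the pillowcase $S^2(r,s,r,s)$. This 3--manifold bounds the product of a torus knot exterior with an interval, and it also bounds the knot trace, which is the result of surgery on a circle in that product. Their key observation is that twists along vertical tori extend over the trace, so the amount of twisting is invisible in the closed 4--manifold.

We apply this idea to the pillowcase $S^2(2,2,2,2)$, with the twisted $I$--bundle over the Klein bottle in place of the torus knot exterior. After surgery, a vertical torus twist again extends, and this erases the Euler number $q$ up to parity. The reason it extends is that the torus has come to bound a solid torus. That solid torus erases the knot $K$ as well.

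Two other precedents should be mentioned. Our argument ends at the classical splitting of $S^4$ into two disk bundles over $\RP^2$; see Price~\cite{Pri}. Also, Kawauchi~\cite{Kaw} used the free involution above to build a rational ball in which $K$ is slice, and Levine~\cite{Lev} proved that this ball does not depend on $K$. Theorem~\ref{thm:amph} is an independence statement in the same spirit, for a different construction.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes conventions and states the results that we quote. In Section~\ref{sec:local}, we describe the effect of surgery on a fiber-reversing circle. Section~\ref{sec:std} contains the proof of Theorem~\ref{thm:bundle}. In Section~\ref{sec:heis}, we list the relevant bundles over the circle and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:groups}. Section~\ref{sec:amph} is devoted to Theorem~\ref{thm:amph}.

\section{Preliminaries}\label{sec:prelim}

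Manifolds and maps are smooth, and corners are rounded without comment. All 4--manifolds are orientable, but 3--manifolds need not be. We write $\nu(\cdot)$ for a tubular neighborhood and $\setminus$ for the removal of its interior. The exterior of a knot $K\subset S^3$ is $E_K$, with meridian $\mu$ and Seifert longitude $\lambda$.

\subsection{Surgery on circles}\label{subsec:surgery}
\

Let $\gamma$ be a circle in a 4--manifold $M$. A \emph{surgery} on $\gamma$ replaces $\nu(\gamma)\cong S^1\X B^3$ with $D^2\X S^2$. There are two framings, and the two results differ by a Gluck twist along the belt sphere $\{0\}\X S^2$. Both have fundamental group $\pi_1(M)/\ncl{\gamma}$. Homotopic circles in a 4--manifold are isotopic, so this pair of manifolds depends only on the free homotopy class of $\gamma$.

A 2--knot in a homotopy 4--sphere $\Sigma$ is \emph{fibered with closed fiber} $H$ if its exterior fibers over $S^1$ with fiber a once-punctured copy of $H$. In this case, $\Sigma$ is obtained by surgery on a section of an $H$--bundle over $S^1$, and the knot is the belt sphere.

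Now let $Y$ be a compact orientable 3--manifold, and let $a$ be a framed knot in its interior. The \emph{trace} $W$ is obtained from $Y\X[0,1]$ by attaching a 2--handle along $a\X\{1\}$. We write $\pd W=Y\cup Y'$, where $Y=Y\X\{0\}$ and $Y'$ is the rest of the boundary. Thus $Y'$ is the result of surgery on $a$, and $\pd Y'=\pd Y$. The following lemma is standard.

\begin{lemma}\label{lem:double}
The result of surgery on $a\X\{0\}\subset Y\X[-1,1]$, with the induced framing, is diffeomorphic rel boundary to
\[ W_-\cup_{Y'\X\{-1\}}\big(Y'\X[-1,1]\big)\cup_{Y'\X\{1\}}W_+ ,\]
where $W_\pm$ are copies of $W$, and $Y\subset\pd W_\pm$ corresponds to $Y\X\{\pm1\}$. Two framings of $a$ that differ by one twist induce the two distinct framings of $a\X\{0\}$.
\end{lemma}

\begin{proof}
The hypersurface $Y\X\{0\}$ divides $S^1\X B^3$ into halves. Removing these halves does not change the diffeomorphism type of $Y\X[-1,0]$ or $Y\X[0,1]$. The equator of $S^2$ divides $D^2\X S^2$ into two copies of $D^2\X D^2$, and each is attached to one side as a 2--handle along $a$. The two resulting copies of $W$ meet along $Y'$, which we thicken. The last statement holds because $\pi_1(SO(2))\to\pi_1(SO(3))$ is onto.
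\end{proof}

\subsection{Circle bundles over the M\"obius band}\label{subsec:model}
\

Regard $S^1$ as the unit complex numbers, and set
\begin{align*}
\Lambda&=\big([-1,1]\X[0,1]\big)\big/\,(u,1)\sim(-u,0),\\
Y&=\big([-1,1]\X S^1\X[0,1]\big)\big/\,(u,\zeta,1)\sim(-u,\bar\zeta,0).
\end{align*}
From now on, $Y$ denotes this particular 3--manifold. Forgetting $\zeta$ makes $Y$ a circle bundle over the M\"obius band $\Lambda$, and we write $z$ for a fiber. Over the core of $\Lambda$ lies the Klein bottle $\Kk=\{u=0\}$, and $Y$ is the orientable $I$--bundle over $\Kk$. The circles
\[ a=\{u=0,\ \zeta=1\}\qquad\text{and}\qquad b=\{u=0,\ \zeta=-1\}\]
are disjoint one-sided curves in $\Kk$, and $\pi_1(\Kk)=\langle a,b\mid a^2=b^2\rangle$.

\begin{lemma}\label{lem:model}
\
\begin{enumerate}
\item Every section of $\Kk$ over the core of $\Lambda$ is isotopic through sections to $a$ or to $b$.
\item Let $M\to B$ be a circle bundle over a 3--manifold with $M$ orientable, and let $\gamma$ be a section over an orientation-reversing knot $c\subset B$. Then $\nu(c)\cong\Lambda\X[-1,1]$, and the bundle over $\nu(c)$ is isomorphic to $Y\X[-1,1]$ in such a way that $\gamma=a\X\{0\}$.
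\end{enumerate}
\end{lemma}

\begin{proof}
A section in (1) has the form $\zeta=e^{i\theta(s)}$, where $\theta(0)+\theta(1)=2\pi k$ for some integer $k$. Linear interpolation preserves this condition and deforms $\theta$ to the constant $\pi k$.

For (2), the normal bundle of $c$ is the non-orientable plane bundle over the circle, so $\nu(c)\cong \Lambda\X[-1,1]$. The circle bundle over $\nu(c)$ is pulled back from $c$. Since $M$ is orientable, its monodromy around $c$ reverses the fiber. We may take the monodromy to fix the point marked by $\gamma$, and then it is isotopic to complex conjugation relative to that point.
\end{proof}

In these coordinates, the separating curve on $\pd\nu(c)$ is $\delta=\pd\Lambda\X\{0\}$.

\subsection{Recognition theorems}\label{subsec:quoted}
\

We will use three known results. The first combines Gabai's Property R theorem with the theorem of Laudenbach and Po\'enaru.

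\begin{theorem}[\cite{Gab,LP}]\label{thm:R}
If a closed 4--manifold is obtained from $B^4$ by attaching one 2--handle and then gluing on $S^1\X B^3$, then it is diffeomorphic to $S^4$.
\end{theorem}

The second is due to Livesay (see also Rubinstein~\cite{Rub}), once the Poincar\'e Conjecture~\cite{MT} is used to identify the universal cover with $S^2\X I$.

\begin{theorem}[\cite{Liv}]\label{thm:Liv}
Let $Z$ be a compact connected 3--manifold with $\pi_1(Z)\cong\Z/2$ whose boundary consists of two projective planes. Then $Z\cong\RP^2\X[-1,1]$.
\end{theorem}

The third is needed only for the examples with $\det A=1$.

\begin{theorem}[\cite{NS}]\label{thm:NS}
If $K\subset S^3$ has unknotting number one, then the Gluck twist of $S^4$ along any twist roll spin of $K$ is diffeomorphic to $S^4$.
\end{theorem}

\section{Surgery on a fiber-reversing circle}\label{sec:local}

In this section, we show that surgery on a fiber-reversing circle leaves most of the circle bundle structure intact, while changing the base.

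\subsection{Surgery in the twisted $I$--bundle}\label{subsec:solid}
\

The manifold $Y$ is the mapping torus of the involution $(u,\zeta)\mapsto(-u,\bar\zeta)$ of an annulus. The suspension flow gives $Y$ a second Seifert fibration, over a disk with two cone points of order two. Its exceptional fibers are $a$ and $b$, and we let $f$ denote a regular fiber. On the torus $\pd Y$, the curves $f$ and $z$ meet once. The boundary of $Y\X[-1,1]$ is the double of $Y$, which is therefore Seifert fibered over the pillowcase $S^2(2,2,2,2)$.

\begin{lemma}\label{lem:solid}
There are two framings of $a\subset Y$, differing by one twist, for each of which surgery on $a$ yields a solid torus $V$ having $z\subset\pd Y=\pd V$ as a longitude.
\end{lemma}

\begin{proof}
Take $\nu(a)$ to be invariant under the flow, with meridian $m$. It is the mapping torus of a rotation of a disk by $\pi$, so we can choose a longitude $\ell$ with $f=2\ell+m$ on $\pd\nu(a)$. Each of the slopes $\ell$ and $\ell+m$ meets $f$ once. Surgery along either one therefore replaces $a$ with a regular fiber. The result is Seifert fibered over a disk with one cone point, so it is a solid torus $V$.

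To find the meridian of $V$, we compute in $H_1(Y\setminus\nu(a))$. Let $z_\pm$ be the circles $\{\pm1\}\X S^1\X\{0\}$, both oriented by $\zeta$, and take $z=z_+$. The annulus $[-1,1]\X S^1\X\{0\}$ meets $Y\setminus\nu(a)$ in a pair of pants, which gives $m=\pm(z_+-z_-)$. The monodromy carries $z_+$ to $z_-$ with its orientation reversed, which gives $z_-=-z_+$. Hence $m=\pm2z$.

After either surgery we have $f=\pm m$ in $H_1(V)$, and regular fibers on $\pd\nu(a)$ and on $\pd Y$ are homologous. It follows that one of the classes $f\pm 2z$ in $H_1(\pd V)$ dies in $V$. This class is primitive, so it is the meridian of $V$. It meets $z$ once.
\end{proof}

Since $z$ is a longitude, the circle bundle $\pd Y\to\pd\Lambda$ extends to a circle bundle $V\to D^2$. We fix such an extension.

\subsection{Trading the circle for two projective planes}\label{subsec:trade}
\

Let $M\to B$, $\gamma$, and $c$ be as in Lemma~\ref{lem:model}(2), with $B$ closed. Let $G=B\setminus\nu(c)$, so that
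\[ \pd G=\big(\Lambda\X\{-1\}\big)\cup\big(\pd\Lambda\X[-1,1]\big)\cup\big(\Lambda\X\{1\}\big).\]
Attach a 3--dimensional 2--handle $D^2\X[-1,1]$ to $G$ along the middle annulus, and call the result $Z$. Then
\[\pi_1(Z)=\pi_1(G)/\ncl{\delta},\]
and $\pd Z$ consists of the two projective planes $(\Lambda\cup D^2)\X\{\pm1\}$.

\begin{proposition}\label{prop:trade}
Let $\Sigma$ be the result of surgery on $\gamma$, with either framing. Then there is a circle bundle $\Mm\to Z$ such that
\[\Sigma\cong W_-\cup\Mm\cup W_+ .\]
Here $W_\pm$ are copies of the trace of one of the surgeries in Lemma~\ref{lem:solid}. The boundary $\pd W_\pm=Y\cup V$ is glued to a component of $\pd\Mm$, so that $Y$ is the bundle over $\Lambda\X\{\pm1\}$ and $V$ is the bundle over $D^2\X\{\pm1\}$.
\end{proposition}

\begin{proof}
Let $M_G$ be the part of $M$ lying over $G$. By Lemma~\ref{lem:model}, we have $M=M_G\cup(Y\X[-1,1])$ and $\gamma=a\X\{0\}$. The two framings in Lemma~\ref{lem:solid} differ by one twist, so one of them induces the given framing of $\gamma$. Lemma~\ref{lem:double} then gives
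\[\Sigma\cong M_G\cup W_-\cup\big(V\X[-1,1]\big)\cup W_+ .\]
The piece $V\X[-1,1]$ meets $M_G$ along $\pd Y\X[-1,1]$, which is the bundle over the annulus $\pd\Lambda\X[-1,1]$. It is a circle bundle over $D^2\X[-1,1]$, and the two bundle structures agree where they meet. Thus $\Mm=M_G\cup(V\X[-1,1])$ is a circle bundle over $Z$, and its boundary is as described.
\end{proof}

\begin{remark}\label{rmk:twist}
The analogue of the torus twists of~\cite{MZ} can now be seen directly. Consider the diffeomorphism of $\pd(Y\X[-1,1])$ supported in $\pd Y\X[-1,1]$ that rotates the fibers $z$ through one full turn as the second coordinate increases. It is a twist along a vertical torus over the pillowcase, and regluing $Y\X[-1,1]$ by it changes the Euler class of $M$ by the dual of $[\delta]=2[c]$. After surgery the twist extends, since we can rotate the fibers of $V\X[-1,1]$ in the same way. Proposition~\ref{prop:trade} goes further: it places the cocore of the 2--handle of $Z$ in the interior of a circle bundle, where its knotting no longer matters.
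\end{remark}

\section{Standardizing the surgered bundles}\label{sec:std}

We now combine Proposition~\ref{prop:trade} with a short handle cancellation.

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
Let $\Sigma$ be a simply-connected surgery on $\gamma$, and write $\Sigma=W_-\cup\Mm\cup W_+$ as in Proposition~\ref{prop:trade}. By hypothesis $\pi_1(Z)\cong\Z/2$, so Theorem~\ref{thm:Liv} gives a diffeomorphism $Z\cong\RP^2\X[-1,1]$.

Fix a decomposition $\RP^2=\Lambda_0\cup D_0$ into a M\"obius band and a disk. Any two disks in $\RP^2$ are ambiently isotopic. After an isotopy supported near $\pd Z$, we may therefore assume that the diffeomorphism carries $\Lambda\X\{\pm1\}$ onto $\Lambda_0\X\{\pm1\}$. The bundle $\Mm$ is pulled back from $\RP^2$, so
\[\Mm\cong\big(Y_0\X[-1,1]\big)\cup\big(V_0\X[-1,1]\big),\]
where $Y_0$ and $V_0$ are the bundles over $\Lambda_0$ and $D_0$. Here $V_0$ is a solid torus. We identify the bundle $Y_0\to\Lambda_0$ with the model $Y\to\Lambda$, so that it contains $\Kk$, $a$, and $b$.

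Each of $W_\pm$ consists of a collar on $Y_0\X\{\pm1\}$ and a 2--handle. Consequently,
\begin{equation}\label{eq:handles}
\Sigma\cong\big(Y_0\X[-1,1]\big)\cup h_-\cup h_+\cup\big(S^1\X B^3\big),
\end{equation}
where $S^1\X B^3=V_0\X[-1,1]$, and $h_\pm$ is a 2--handle attached along a circle in $Y_0\X\{\pm1\}$. This circle is a section over a curve isotopic to the core of $\Lambda_0$. By Lemma~\ref{lem:model}(1), we may assume that it is $a\X\{\pm1\}$ or $b\X\{\pm1\}$.

If $h_-$ and $h_+$ were attached along copies of the same curve, then~\eqref{eq:handles} would give
\[\pi_1(\Sigma)\cong\langle a,b\mid a^2=b^2,\ a\rangle\cong\Z/2 .\]
So one of them is attached along a copy of $a$, and the other along a copy of $b$.

The curves $a$ and $b$ have disjoint M\"obius band neighborhoods in $\Kk$. Joining these by a band leaves a disk as the complement. Hence $\Kk$ has a handle decomposition with one 0--handle, two 1--handles, and one 2--handle, in which $a$ runs once over the first 1--handle only, $b$ runs once over the second 1--handle only, and neither meets the 2--handle.

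The manifold $Y_0\X[-1,1]$ is a disk bundle over $\Kk$, and restricting the bundle to these handles gives it a handle decomposition with the same numbers of handles. The attaching circles of $h_\pm$ are sections of the boundary circle bundle over $a$ and $b$. They are disjoint from the 2--handle, and each meets the belt sphere of its own 1--handle once and misses the belt sphere of the other. Whatever their framings, $h_-$ and $h_+$ therefore cancel both 1--handles.

After this cancellation, \eqref{eq:handles} exhibits $\Sigma$ as the union of $B^4$, one 2--handle, and $S^1\X B^3$. By Theorem~\ref{thm:R}, $\Sigma\cong S^4$.
\end{proof}

\section{Heisenberg bundles over the circle}\label{sec:heis}

In this section, we prove the following statement, which implies Theorem~\ref{thm:main} by Subsection~\ref{subsec:surgery}. The bundles in question include the Inoue surfaces of types $S^+$ and $S^-$~\cite{Ino}.

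\begin{theorem}\label{thm:restate}
Let $M$ be an $H_q$--bundle over $S^1$, where $q\geq 1$, and let $\gamma\subset M$ be a circle. If a surgery $\Sigma$ on $\gamma$ is simply-connected, then $\Sigma\cong S^4$.
\end{theorem}

\subsection{The possible monodromies}\label{subsec:list}
\

Every automorphism of $\Gamma_q$ extends to an automorphism of the Heisenberg group~\cite{Mal}, and so is induced by a diffeomorphism of $H_q$. This diffeomorphism preserves the circle fibers, covers a linear map $A\in GL_2(\Z)$ of $T^2$, and sends $z$ to $z^{\det A}$. In particular, it preserves orientation. Since $H_q$ is Haken, homotopic diffeomorphisms of $H_q$ are isotopic~\cite{Wal}, so we may assume that the monodromy $\varphi$ of $M$ has this form. Then $M$ is an orientable circle bundle over the mapping torus
\[ B=T^2\X_AS^1 .\]
Let $c\subset B$ be the circle swept out by $0\in T^2$.

If $\Sigma$ is simply-connected, then $\gamma$ projects to a generator of $\pi_1(S^1)$. We assume this from now on.

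\begin{lemma}\label{lem:list}
The manifold $\Sigma$ is simply-connected if and only if one of the following holds:
\begin{enumerate}
\item $\det A=1$, $\tr A\in\{1,3\}$, and $q=1$; or
\item $\det A=-1$, $\tr A=\pm1$, and $q$ is odd.
\end{enumerate}
In each case, $A$ is determined up to conjugacy in $GL_2(\Z)$ by its trace and determinant, and $\gamma$ is isotopic to a section of $M\to B$ over $c$.
\end{lemma}

\begin{proof}
We have $\pi_1(M)=\Gamma_q\rtimes\langle\gamma\rangle$, so $\pi_1(\Sigma)$ is a quotient of $\Gamma_q$. It is nilpotent, and hence it is trivial exactly when $H_1(\Sigma)=0$. This last group is the cokernel of $\varphi_*-1$ on $H_1(H_q)$. The map $\varphi_*$ preserves the exact sequence
\[0\to\Z/q\to H_1(H_q)\to\Z^2\to0,\]
acting by $\det A$ on the left and by $A$ on the right. Thus $H_1(\Sigma)=0$ if and only if $A-I$ is invertible over $\Z$ and $\det A-1$ is a unit modulo $q$. Since $\det(A-I)=\det A-\tr A+1$, this gives the list.

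The characteristic polynomial of $A$ is $X^2-X+1$, $X^2-3X+1$, or $X^2\mp X-1$. A root generates the ring of integers of $\mathbb Q(\sqrt{-3})$ or $\mathbb Q(\sqrt5)$. Both are principal ideal domains, so the conjugacy class of $A$ is unique by the Latimer--MacDuffee theorem~\cite{LM}.

Finally, because $A-I$ is invertible, all elements of $\pi_1(B)=\Z^2\rtimes_A\Z$ lying over a given generator of $\Z$ are conjugate. The projection of $\gamma$ is therefore freely homotopic to $c$, suitably oriented. Lifting the homotopy moves $\gamma$ to a section over $c$.
\end{proof}

\subsection{Monodromies that reverse the fibers}\label{subsec:reverse}
\

In case (2) of Lemma~\ref{lem:list}, the knot $c$ reverses orientation. The next lemma verifies the remaining hypothesis of Theorem~\ref{thm:bundle}.

\begin{lemma}\label{lem:golden}
If $\det A=-1$ and $\tr A=\pm1$, then $\pi_1(B\setminus\nu(c))/\ncl{\delta}\cong\Z/2$.
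\end{lemma}

\begin{proof}
Replacing $A$ with $A^{-1}$ changes the sign of the trace and does not change the pair $(B,c)$. After conjugating, we may assume that $A=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$.

The exterior $G=B\setminus\nu(c)$ is the mapping torus of an orientation-reversing diffeomorphism $\psi$ of a once-punctured torus $F$. Choose a fixed point of $\psi$ on $\pd F$ as basepoint. It sweeps out a one-sided curve $t_0\subset\pd G$, and $\delta$ bounds a M\"obius band neighborhood of this curve. Thus $\delta$ represents $t_0^2$.

Write $\pi_1(F)=\langle x,y\rangle$, with $\pd F$ representing $w=xyx^{-1}y^{-1}$. The automorphism
\[\theta\colon\quad x\mapsto y,\qquad y\mapsto xy\]
induces $A$ on homology and satisfies $\theta(w)=w^{-1}$. The same is true of $\psi_*$. By Nielsen's theorem, an automorphism of a free group of rank two that is trivial on homology is inner. So $\psi_*$ and $\theta$ differ by conjugation by an element that commutes with $w$, that is, by a power of $w$. It follows that for some $k$, the element $t=w^kt_0$ gives a presentation
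\[\pi_1(G)=\langle x,y,t\mid txt^{-1}=y,\ tyt^{-1}=xy\rangle .\]
Since $t_0wt_0^{-1}=w^{-1}$, we have $t^2=t_0^2$. Imposing the relation $t^2=1$ yields $x=t^2xt^{-2}=xy$. Hence $y=1$ and then $x=1$, and the quotient is $\langle t\mid t^2\rangle$.
\end{proof}

\subsection{Proofs of the main results}\label{subsec:proofs}
\

\begin{proof}[Proof of Theorem~\ref{thm:restate}]
By Lemma~\ref{lem:list}, we may assume that $\gamma$ is a section over $c$. In case (2) of that lemma, the conclusion follows from Lemma~\ref{lem:golden} and Theorem~\ref{thm:bundle}.

In case (1), $A$ is conjugate to the monodromy of $K$, where $K$ is the trefoil or the figure-eight knot. So $B$ is the 0--surgery on $K$, and $c$ is the surgery dual. The bundle $M\to B$ is principal, and its Euler class generates $H^2(B)\cong\Z$ because $q=1$. This class is dual to $\pm[c]$. Hence $M$ is obtained from $E_K\X S^1$ by gluing in $T^2\X D^2$ so that $\lambda\pm z$ bounds a disk. Changing the trivialization over $E_K$ fixes $\lambda$ and adds any multiple of $z$ to $\mu$, so we may also assume that $\gamma$ is isotopic to $\mu\X\{\mathrm{pt}\}$.

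This is the manifold obtained by surgery on a roll spin of $K$ with rolling number $\pm1$, and $\gamma$ is the dual circle~\cite{Lit,Ter}. Indeed, the rolling deformation is a twist in the direction $\lambda$ along a torus parallel to $\pd E_K$. Its mapping torus is $E_K\X S^1$, with the spinning direction on the boundary sheared to $z\pm\lambda$, and surgery on the 2--knot fills this slope. Thus $\Sigma$ is either $S^4$ or the Gluck twist along this roll spin. Since $K$ has unknotting number one, Theorem~\ref{thm:NS} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
A meridian $t$ normally generates $\pi$, and $\pi=\Gamma_q\rtimes\langle t\rangle$. Realize the action of $t$ by a diffeomorphism of $H_q$, as in Subsection~\ref{subsec:list}. Its mapping torus $M$ has fundamental group $\pi$, and $t$ is represented by a section $\gamma$. Surgery on $\gamma$ is simply-connected, so it is $S^4$ by Theorem~\ref{thm:restate}. The belt sphere has exterior $M\setminus\nu(\gamma)$, so it is a smooth fibered 2--knot with group $\pi$.
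\end{proof}

\section{Strongly negative amphichiral knots}\label{sec:amph}

Let $K$ be a strongly negative amphichiral knot, with involution $\rho$. Then $\rho$ acts freely on an invariant exterior $E_K$. It reverses the orientations of both $S^3$ and $K$, so it sends $\lambda$ to $-\lambda$ and $\mu$ to $\mu$. In suitable angular coordinates on $\pd E_K$, it is given by
\[(\theta_\mu,\theta_\lambda)\mapsto(\theta_\mu+\pi,-\theta_\lambda).\]
This formula extends freely over the solid torus of the 0--surgery, whose quotient is $\nu(c)\subset B_K$. The meridian $\{\theta_\lambda=\pi/2\}$ projects to the separating curve $\delta$.

The exterior $G=B_K\setminus\nu(c)$ is doubly covered by $E_K$, and $\mu$ normally generates $\pi_1(E_K)$. Hence
\begin{equation}\label{eq:two}
\pi_1(G)/\ncl{\delta}\cong\Z/2 .
\end{equation}
The generator is a one-sided curve in $\pd G$ whose square is $\delta$, and this curve is isotopic to $c$ in $B_K$. It follows that $c$ normally generates $\pi_1(B_K)$. A closed non-orientable 3--manifold has infinite first homology, so $H_1(B_K)\cong\Z$, generated by $[c]$.

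Circle bundles over $B_K$ with orientable total space are classified by their Euler class in $H^2(B_K;\Z^w)\cong H_1(B_K)$, where $\Z^w$ is the orientation local system. We let $M_{K,q}$ be the bundle whose Euler class is dual to $q[c]$.

\begin{proof}[Proof of Theorem~\ref{thm:amph}]
Let $\gamma$ be a lift of $c$, and let $\Sigma$ be a surgery on $\gamma$. In view of~\eqref{eq:two} and Theorem~\ref{thm:bundle}, we need only check that $\Sigma$ is simply-connected.

Since $c$ normally generates $\pi_1(B_K)$, the group $\pi_1(\Sigma)$ is generated by the fiber $z$. Conjugation by $\gamma$ inverts $z$, so $z^2=1$ in this group. As $q$ is odd, the mod~2 Euler class is nonzero, and the Gysin sequence shows that $z$ vanishes in $H_1(M_{K,q};\Z/2)$. Therefore $\pi_1(\Sigma)$ is trivial.
\end{proof}

We close with a version of Theorem~\ref{thm:main} in higher genus. It applies, for instance, to the generalized square knots $T_{r,s}\#T_{-r,s}$ of~\cite{MZ}.

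\begin{corollary}\label{cor:genus}
Let $K$ be a fibered, strongly negative amphichiral knot of genus $g$, and let $q$ be odd. Then $M_{K,q}$ is obtained by surgery on a smooth fibered 2--knot in the standard $S^4$, whose closed fiber is the circle bundle with Euler number $\pm q$ over the orientable surface of genus $g$.
\end{corollary}

\begin{proof}
Consider the homomorphism $\pi_1(G)\to H_1(B_K)\cong\Z$. It sends $\mu$ to $\pm 2$, and $\pi_1(E_K)$ is the preimage of $2\Z$. Its kernel is therefore the commutator subgroup of $\pi_1(E_K)$, which is free of rank $2g$. Since $G$ is doubly covered by $E_K$, it is $\RP^2$--irreducible, and Stallings' fibration theorem~\cite[Chapter 11]{Hem} shows that $G$ fibers over $S^1$. The fiber lifts to a fiber surface for $K$, so the fibration extends over $\nu(c)$ with closed fiber of genus $g$ and with $c$ as a section.

It follows that $M_{K,q}$ fibers over $S^1$ with the stated fiber, and that any lift $\gamma$ of $c$ is a section. By Theorem~\ref{thm:amph}, the belt sphere of a surgery on $\gamma$ is a fibered 2--knot in $S^4$.
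\end{proof}

\end{document}
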